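# A three-valued proof of completeness for causal consistency

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $\mathrm{Caus}[-]$ construction gives types to higher-order classical and quantum processes. A wiring of typed processes is causally consistent if it evaluates to $1$ for every choice of processes. Simmons and Kissinger proved that the consistent wirings are exactly the proof-nets of an extension of pomset logic, using a theory of graph types. We give a short proof directly from the axioms of the base category. Every causal object is described by a basis whose vectors carry signs $-$, $0$ or $+$, and the connectives act on signs by a three-valued truth table. A wiring is then inconsistent exactly when some valuation makes its formula negative. Such a valuation yields a switching cycle, and a switching cycle yields such a valuation. The proof covers every additive precausal category, units and first-order atoms.

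## 1 Introduction

*Causal consistency* asks whether black boxes can be connected in a prescribed way without creating a time loop. Feeding the output of one channel into another is safe. Feeding the output of a channel into its own input is not, since the resulting "probability" is the trace of the channel, which need not be $1$. For higher-order boxes, whose inputs and outputs need not have any fixed order, the answer is harder to see.

The $\mathrm{Caus}[-]$ construction [7, 13] makes the question precise. The types of the boxes and the connections between them are recorded in a formula $F$, and consistency says that a certain product of cups is a state of type $F$. The main theorem of Simmons and Kissinger [14, Theorem 4.9] says that this holds exactly when no switching of the proof-structure of $F$ has a directed cycle.

Their proof introduces types indexed by acyclic graphs and shows that five definitions of them agree. It develops standard forms for these types, and decides when two are compatible by building feedback loops from noisy channels. Finally, it uses distribution laws to write the dual of $F$ as a union of graph types.

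The contribution of this paper is a proof that needs none of these steps. It has two parts.

1. In a suitable basis, the product of cups is a sum of distinct basis vectors, and a state has type $F$ when it is normalised and involves no vector of negative sign. The signs are computed by a truth table, so consistency is a question about that table (Proposition 4.5).
2. The table gives a negative value exactly when some switching has a cycle (Proposition 4.6). In one direction we orient the links by their signs. In the other we assign signs by the direction in which the cycle travels.

All proofs are in the appendices, and the theorem needs only Appendices A–C. We take definitions from earlier work, but no results about causal categories or proof-nets.

### 1.1 Related Work

Both parts have close precedents. Bisio and Perinotti [2] describe higher-order quantum types by sums of subspaces indexed by binary strings, and Apadula, Bisio and Perinotti [1] use this to reduce the admissibility of contractions to a finite combinatorial problem. Hoffreumon and Oreshkov [4] give a calculus of projectors that includes a sequential product. Jenčová [5, 6] works with affine subspaces and Boolean type functions, and her rules for duals, tensors and causal products are close to our Lemmas 3.2 and 3.4. Signed bases are a version of these decompositions for arbitrary causal objects. The passage to linear algebra in Section 2.2 follows the subtractive closure of [13], and Lemma 3.2 is a form of the affine closure theorem proved there.

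The truth table is that of coherence spaces, with $+$, $0$, $-$ standing for strict coherence, equality and strict incoherence. It appears in [11, Section 2.1], with the opposite convention for the sequential connective. Girard [3] showed that the experiments of a proof-net are pairwise coherent. Retoré proved the converse and extended the equivalence to pomset logic [9, 10, 11]. Without units and first-order atoms, Proposition 4.6 is essentially Retoré's theorem. We prove it directly for the switchings of [14].

The resemblance between the two characterisations is noted in [14, Section 5.1]. What we add is that $\mathrm{Caus}[\mathcal C]$ computes the same table as coherence spaces, and that first-order atoms simply omit one of its three values. The theorem is also treated in Simmons's thesis [12]. We know of no earlier proof along the present lines.

## 2 The $\mathrm{Caus}[-]$ Construction

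Let $\mathcal C$ be a compact closed category with biproducts. Its morphisms can be added, and its scalars form a commutative semiring $R=\mathcal C(I,I)$. We assume $0\ne1$, since otherwise $\mathcal C$ is trivial. Write $\mathrm{St}(A)=\mathcal C(I,A)$ for the states of $A$. We identify effects on $A$ with states of $A^*$, suppress the structural isomorphisms, and write $\langle\pi,\rho\rangle=\pi\circ\rho$.

**Definition 2.1** ([13]). $\mathcal C$ is *additive precausal* if it satisfies the following.

- **APC1.** There are discarding effects $\top_A$ with $\top_{A\otimes B}=\top_A\otimes\top_B$, $\top_I=1$ and $\top_{A\oplus B}=[\top_A,\top_B]$. The transpose of $\top_{A^*}$ is the *uniform state* $\mathbb 1_A$.
- **APC2.** $\langle\top_A,\mathbb 1_A\rangle$ is invertible for non-zero $A$.
- **APC3.** Each $A$ has a minimal finite family of states $\rho_i$, with $\langle\top_A,\rho_i\rangle=1$, such that morphisms $A\to B$ agreeing on all $\rho_i$ are equal.
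- **APC4.** Addition in $R$ is cancellative, non-zero scalars are invertible, and for all $x,y\in R$ there is $z\in R$ with $x=y+z$ or $y=x+z$.
- **APC5.** For every effect $\pi$ on $A$ there are an effect $\pi'$ and a scalar $\lambda$ with $\pi+\pi'=\lambda\top_A$.

We fix such a category. Examples are non-negative matrices, real matrices, and completely positive maps between finite-dimensional C\*-algebras.

**Definition 2.2** ([7]). For $c\subseteq\mathrm{St}(A)$, let
$$c^*=\{\pi\in\mathrm{St}(A^*) : \langle\pi,\rho\rangle=1\text{ for all }\rho\in c\}.$$
The set $c$ is *closed* if $c=c^{**}$. It is *flat* if $\mu\mathbb 1_A\in c$ and $\theta\top_A\in c^*$ for some invertible $\mu,\theta\in R$.

A *causal object* is a pair $\mathbf A=(A,c_{\mathbf A})$ with $c_{\mathbf A}$ closed and flat. Its states are the elements of $c_{\mathbf A}$, and its effects are the elements of $c_{\mathbf A}^*$. It is *first-order* if it has exactly one effect. These are the objects of $\mathrm{Caus}[\mathcal C]$, whose morphisms are the morphisms of $\mathcal C$ that preserve states.

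### 2.1 Operators on Objects

The unit is $\mathbf I=(I,\{1\})$ and the dual is $\mathbf A^*=(A^*,c_{\mathbf A}^*)$. There are three products with carrier $A\otimes B$:
$$
\begin{aligned}
c_{\mathbf A\otimes\mathbf B}&=\{\rho\otimes\rho' : \rho\in c_{\mathbf A},\ \rho'\in c_{\mathbf B}\}^{**},\\
c_{\mathbf A\,⅋\,\mathbf B}&=(c_{\mathbf A^*\otimes\mathbf B^*})^*,\\
c_{\mathbf A\lhd\mathbf B}&=\{h : (\mathrm{id}\otimes\pi)\circ h\text{ is the same element of }c_{\mathbf A}\text{ for all }\pi\in c_{\mathbf B}^*\}.
\end{aligned}
$$
The last is written $\mathbf A<\mathbf B$ in [14]. It forbids signalling from $\mathbf B$ to $\mathbf A$.

### 2.2 Linear Structure

The axioms enter the argument through the following lemma and the multiplicativity of discarding. Part (c) says that the uniform state can be perturbed in any direction.

**Lemma 2.3.** The ring of differences $K$ of $R$ is a field. Each $\mathrm{St}(A)$ embeds in its group of differences $V_A$, which is a finite-dimensional $K$-vector space, and morphisms act linearly. Moreover:

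- (a) The pairing identifies $V_{A^*}$ with the dual space of $V_A$.
- (b) The tensor of states identifies $V_A\otimes_K V_B$ with $V_{A\otimes B}$. For any basis of $V_A$, the cup on $A$ is $\sum_b b^*\otimes b$.
- (c) If $u=\mu\mathbb 1_A$ with $\mu\in R$ invertible, then for each $x\in V_A$ there is $t\ne0$ with $u+tx\in\mathrm{St}(A)$.

## 3 Signed Bases

We separate three kinds of direction in $V_A$: the uniform state, the directions in which a causal state may move away from it, and the directions in which it may not. Order the signs by $-\le0\le+$.

**Definition 3.1.** A *signed basis* of $V_A$ is a basis $\mathcal B$ with a map $\sigma:\mathcal B\to\{-,0,+\}$ such that exactly one vector $u$ has sign $0$, and such that $u=\mu\mathbb 1_A$ and $u^*=\theta\top_A$ for invertible $\mu,\theta\in R$. Write $\mathcal B^+$ and $\mathcal B^{\ge0}$ for the vectors with the indicated signs, and put
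$$[\mathcal B]=\mathrm{St}(A)\cap(u+\operatorname{span}\mathcal B^+).$$
The *dual* signed basis $\mathcal B^*$ is the dual basis, with $\sigma(b^*)=-\sigma(b)$.

**Lemma 3.2.** Let $\mathcal B$ be a signed basis.

- (a) $[\mathcal B]$ spans $\operatorname{span}\mathcal B^{\ge0}$.
- (b) If $c\subseteq[\mathcal B]$ spans $\operatorname{span}\mathcal B^{\ge0}$, then $c^*=[\mathcal B^*]$ and $c^{**}=[\mathcal B]$.
- (c) Every causal object has $c_{\mathbf A}=[\mathcal B]$ for some signed basis $\mathcal B$.

By (a) and (b), every set $[\mathcal B]$ is closed and flat. The corresponding object has more than one state exactly when $\mathcal B$ has a positive vector, and more than one effect exactly when $\mathcal B$ has a negative vector.

**Definition 3.3.** For $\Box\in\{\otimes,\lhd,⅋\}$, define an operation on signs by $0\Box x=x\Box0=x\Box x=x$ and the following table.

| $x$ | $y$ | $x\otimes y$ | $x\lhd y$ | $x\,⅋\,y$ |
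|:-:|:-:|:-:|:-:|:-:|
| $+$ | $-$ | $-$ | $-$ | $+$ |
| $-$ | $+$ | $-$ | $+$ | $+$ |

Let $\mathcal B\Box\mathcal B'$ consist of the vectors $b\otimes b'$, with signs $\sigma(b)\Box\sigma(b')$.

Each operation is monotone, always returns one of its arguments, and returns $0$ only on $(0,0)$. Negation exchanges $\otimes$ and $⅋$, and $\lhd$ returns the last non-zero argument.

**Lemma 3.4.** If $c_{\mathbf A}=[\mathcal B]$ and $c_{\mathbf A'}=[\mathcal B']$, then $c_{\mathbf A\Box\mathbf A'}=[\mathcal B\Box\mathcal B']$ for each $\Box\in\{\otimes,\lhd,⅋\}$.

## 4 Logical Characterisation

We now recall the two notions from [14] that the theorem compares.

**Definition 4.1.** Formulae are generated by
$$F::=A\mid A^*\mid A^1\mid(A^1)^*\mid I\mid F\otimes F\mid F\lhd F\mid F\,⅋\,F.$$
A variable written $A^1$ is *first-order*, and the others are *regular*. A formula is *balanced* if each of its variables occurs exactly once starred and once unstarred.

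An *interpretation* $\Phi$ assigns a causal object to each variable, and extends to formulae by Section 2.1. It *FO-respects* $F$ if, for each variable $A$ of $F$, the object $\Phi(A)$ has more than one state and is first-order exactly when $A$ is.

For balanced $F$, let $\epsilon_F^\Phi$ be the product of the cups joining the two occurrences of each variable. We call $F$ *causally consistent* under $\Phi$, written $\Vdash^\Phi_{\mathcal C}F$, if $\epsilon_F^\Phi\in c_{\Phi(F)}$.

**Remark 4.2.** The clause "more than one state" is absent from the displayed definition in [14], but is part of its intended reading. The discussion after their theorem excludes first-order duals at regular atoms, and objects isomorphic to $\mathbf I$ are represented by the symbol $I$. The clause is needed. For example, $A^1\otimes(A^1)^*$ is consistent when $\Phi(A)=\mathbf I$, but is not a proof-net. Section 5.1 gives the exact criterion without it.

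### 4.1 Causal Proof-Nets

**Definition 4.3.** The *proof-structure* $P_F$ of a balanced formula has the subformula occurrences of $F$ as vertices. Each compound $X=Y\Box Z$ has a link with conclusion $X$ and premises $Y,Z$. Each variable has an axiom link, whose conclusions are its two literals. Each occurrence of $I$ is the conclusion of a unit link.

A *switching* chooses directed edges within each link. A unit link has no edges. A regular axiom link has either $A^*\to A$ or $A\to A^*$, and a first-order one has $(A^1)^*\to A^1$. The other links have these options.

| Link | Down | Up |
|:-:|:-:|:-:|
| $X=Y\otimes Z$ | $Y\to Z\to X$ or $Z\to Y\to X$ | $X\to Y\to Z$ or $X\to Z\to Y$ |
| $X=Y\lhd Z$ | $Y\to Z\to X$ | $X\to Y\to Z$ |
| $X=Y\,⅋\,Z$ | $Y\to X\leftarrow Z$ | $Y\leftarrow X\to Z$ |

$P_F$ is a *causal proof-net* if no switching has a directed cycle.

Comparing this table with Definition 3.3 gives the fact that connects signs to switchings:

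> $(\star)$ If the premises of a link have opposite non-zero signs, then the conclusion is negative exactly when some switching of the link leads from the positive premise to the negative one. In that case an up switching does so.

### 4.2 Characterising Causal Consistency

**Definition 4.4.** A *valuation* $v$ assigns a sign to each variable of $F$. It extends to subformulae by $v(A^*)=-v(A)$, $v(I)=0$ and Definition 3.3, ignoring first-order marks.

It is *admissible* if $v(A)\ne-$ for each first-order variable $A$. It is *available* under $\Phi$ if $v(A)=+$ only when $\Phi(A)$ has more than one state, and $v(A)=-$ only when $\Phi(A)$ has more than one effect.

Expanding the cups in signed bases gives one term for each choice of a basis vector per variable. The sign of that term is the value of $F$ under the corresponding valuation.

**Proposition 4.5.** For any balanced $F$ and any $\Phi$, we have $\Vdash^\Phi_{\mathcal C}F$ iff no available valuation has $v(F)=-$.

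On the proof-net side, read $+$ as "travelling towards the root" and $-$ as "travelling away from it". If the root is negative, a traveller can always continue, and so must eventually go round a cycle. Conversely, the directions taken by a cycle define a valuation.

**Proposition 4.6.** For balanced $F$, some switching of $P_F$ has a directed cycle iff some admissible valuation has $v(F)=-$.

When $\Phi$ FO-respects $F$, the available valuations are exactly the admissible ones. The two propositions therefore give the theorem of Simmons and Kissinger.

**Theorem 4.7.** Let $\mathcal C$ be additive precausal, let $F$ be balanced, and let $\Phi$ FO-respect $F$. Then $\Vdash^\Phi_{\mathcal C}F$ iff $P_F$ is a causal proof-net.

**Example 4.8.** Put $X_i=(A_i^1)^*\lhd A_{i+1}^1$, with indices modulo $4$, and let $F=(X_1\otimes X_3)\,⅋\,(X_2\otimes X_4)$. This is the first-order form [14, Section 5.3] of the formula separating pomset logic from BV [8].

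If an admissible valuation makes $F$ negative, it makes some $X_i$ negative, so $v(A_i)=+$ and $v(A_{i+1})=0$. Then $v(X_{i-1})=+$ and $v(X_{i+1})\ge0$. Their tensor is positive, and hence so is $F$, a contradiction. Thus $F$ is consistent.

## 5 Discussion

We record two further consequences of signed bases. Neither is used in proving Theorem 4.7.

### 5.1 Degenerate Interpretations

Proposition 4.5 places no condition on $\Phi$. If first-order variables are interpreted by first-order objects, every available valuation is admissible. Hence proof-nets are consistent even without the clause discussed in Remark 4.2.

There is also an exact criterion for arbitrary $\Phi$. Form $F^\Phi$ by erasing all first-order marks and then treating each pair $A,A^*$ as follows.

- If $\Phi(A)$ has several states and several effects, keep the pair.
- If it has several states and one effect, replace the pair by $A^1,(A^1)^*$.
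- If it has one state and several effects, replace the pair by $(A^1)^*,A^1$.
- If it has one of each, replace the pair by $I,I$.

**Corollary 5.1.** For any balanced $F$ and any $\Phi$, we have $\Vdash^\Phi_{\mathcal C}F$ iff $P_{F^\Phi}$ is a causal proof-net.

### 5.2 Graph Types

Signed bases also give a short proof of the equivalence on which the original argument rests [14, Theorem 3.8]. Let $G$ be a directed acyclic graph on a finite set $W$, with a causal object $\Gamma(p)$ at each vertex $p$. For $U\subseteq W$, let $\Gamma_U$ be the $⅋$-product of the objects at $U$. Suppressing permutations of factors, define
$$
\mathbf{Or}_G=\bigcap_{(p_1,\dots,p_n)}\Gamma(p_1)\lhd\dots\lhd\Gamma(p_n),
$$
$$
\mathbf{Si}_G=\bigcap_U\Gamma_U\lhd\Gamma_{W\setminus U},\qquad
\mathbf{RSi}_G=\bigcap_U\mathbf{RSi}_{G[U]}\lhd\Gamma_{W\setminus U}.
$$
These are intersections of state sets. The first ranges over topological sorts, and the others over proper subsets $U$ closed under predecessors. The empty graph is assigned $\mathbf I$.

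To form a *graph state*, choose a first-order object for each edge. At each vertex $p$, choose a state of the $⅋$-product of $\Gamma(p)$, the objects on outgoing edges, and the duals of the objects on incoming edges. Then contract along the edges.

Let $\mathbf{Lo}_G$ have as its states the double dual of the set of graph states. Define $\mathbf{Lo2}_G$ in the same way, with every edge carrying the bit $\mathbf 2=(I\oplus I,\{\top\}^*)$.

**Proposition 5.2.** $\mathbf{Or}_G=\mathbf{Si}_G=\mathbf{RSi}_G=\mathbf{Lo}_G=\mathbf{Lo2}_G$.

## 6 Conclusion

The completeness theorem comes from one truth table, which describes both the products of causal objects and the paths through a switched link. This also explains why consistency is independent of the base theory and of the dimensions of the systems. All that matters about an atom is which signs occur in its basis. The extension to additive connectives, left open in [14], is not addressed here.

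## A Proofs from Section 2

**Restatement of Lemma 2.3.** $K$ is a field, $\mathrm{St}(A)$ embeds in the finite-dimensional space $V_A$, and morphisms act linearly. Moreover, (a) $V_{A^*}$ is dual to $V_A$; (b) $V_{A\otimes B}=V_A\otimes_KV_B$, with cup $\sum_b b^*\otimes b$; and (c) for $u=\mu\mathbb 1_A$ with $\mu$ invertible and $x\in V_A$, some $u+tx$ with $t\ne0$ is a state.

*Proof.* By APC4, $R$ embeds in $K$ and every element of $K$ is $\pm r$ for some $r\in R$. So $K$ is a field. By the transpose of APC3, finitely many effects separate the states of $A$. They embed $\mathrm{St}(A)$ in some $K^n$, preserving sums and scalar multiples, and the differences of states form a subspace $V_A$. Composition and tensor are $R$-bilinear, so they extend to differences.

(a) States separate effects and effects separate states. The pairing is therefore non-degenerate on both sides.

(b) Bending one wire and applying APC3 to each factor in turn shows that product effects separate the states of $A\otimes B$. By (a), evaluation on product effects is thus an injection $V_{A\otimes B}\to V_A\otimes_KV_B$. It sends each product state to the corresponding elementary tensor, so it is also surjective. The cup and $\sum_b b^*\otimes b$ both pair with $\rho\otimes\pi$ to give $\langle\pi,\rho\rangle$, so they are equal.

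(c) Write $x=\rho-\rho'$ for states $\rho,\rho'$. The transpose of APC5 gives $\rho'+\rho''=\lambda\mathbb 1_A$, so $x+\lambda\mathbb 1_A=\rho+\rho''$ is a state. If $\lambda=0$, add $\mathbb 1_A$ to make $\lambda=1$. Now multiply by $t=\mu/\lambda\in R$. ∎

## B Proofs from Section 3

**Restatement of Lemma 3.2.** (a) $[\mathcal B]$ spans $\operatorname{span}\mathcal B^{\ge0}$. (b) Any $c\subseteq[\mathcal B]$ with the same span has $c^*=[\mathcal B^*]$ and $c^{**}=[\mathcal B]$. (c) Every $c_{\mathbf A}$ has the form $[\mathcal B]$.

*Proof.* (a) The set $[\mathcal B]$ lies in this span and contains $u$. By Lemma 2.3(c), for each $b\in\mathcal B^+$ it contains some $u+tb$ with $t\ne0$.

(b) The effect $u^*$ takes the value $1$ on $c$. So an effect $\pi$ lies in $c^*$ iff $\pi-u^*$ annihilates $c$, that is, annihilates $\mathcal B^{\ge0}$. This says that $\pi-u^*$ is a combination of duals of negative vectors, which are the positive vectors of $\mathcal B^*$. Hence $c^*=[\mathcal B^*]$. By (a), the same argument applies to $[\mathcal B^*]$ and gives $c^{**}=[\mathcal B]$.

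(c) Take $u\in c_{\mathbf A}$ and $e\in c_{\mathbf A}^*$ from flatness. Choose a basis of $\operatorname{span}c_{\mathbf A}\cap\ker e$ and give its vectors sign $+$. Extend it to a basis of $\ker e$ by vectors of sign $-$, and add $u$ with sign $0$. Then $u^*=e$, so this is a signed basis $\mathcal B$. The set $c_{\mathbf A}$ satisfies the hypothesis of (b), giving $c_{\mathbf A}=c_{\mathbf A}^{**}=[\mathcal B]$. ∎

**Restatement of Lemma 3.4.** If $c_{\mathbf A}=[\mathcal B]$ and $c_{\mathbf A'}=[\mathcal B']$, then $c_{\mathbf A\Box\mathbf A'}=[\mathcal B\Box\mathcal B']$.

*Proof.* By Lemma 2.3(b) and APC1, $\mathcal B\Box\mathcal B'$ is a signed basis, with $u\otimes u'$ as its vector of sign $0$.

*Tensor.* The non-negative vectors of $\mathcal B\otimes\mathcal B'$ are the products of non-negative vectors. So the products $\rho\otimes\rho'$ of causal states lie in $[\mathcal B\otimes\mathcal B']$, and by Lemma 3.2(a) they span $\operatorname{span}(\mathcal B\otimes\mathcal B')^{\ge0}$. Apply Lemma 3.2(b).

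*Par.* This follows by duality, since $\mathcal B\,⅋\,\mathcal B'=(\mathcal B^*\otimes\mathcal B'^*)^*$.

*Sequence.* Expand a state as $h=\sum_{b'\in\mathcal B'}h_{b'}\otimes b'$. As $\pi$ ranges over $c_{\mathbf A'}^*=[\mathcal B'^*]$, the differences $\pi-u'^*$ span the same space as the duals of the negative vectors of $\mathcal B'$, by Lemma 3.2(a). Hence $(\mathrm{id}\otimes\pi)\circ h$ is independent of $\pi$ iff $h_{b'}=0$ for every negative $b'$. Its value is then the state $h_{u'}$, which lies in $c_{\mathbf A}$ iff $h_{u'}\in u+\operatorname{span}\mathcal B^+$.

Together, these conditions say that $h-u\otimes u'$ involves only vectors $b\otimes b'$ with $\sigma(b')=+$, or with $\sigma(b')=0$ and $\sigma(b)=+$. These are the positive vectors of $\mathcal B\lhd\mathcal B'$. ∎

## C Proofs from Section 4

**Restatement of Proposition 4.5.** For balanced $F$, we have $\Vdash^\Phi_{\mathcal C}F$ iff no available valuation has $v(F)=-$.

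*Proof.* Choose a signed basis $\mathcal B_A$ for each $\Phi(A)$. Use $\mathcal B_A^*$ at the starred literal, and the basis $\{1\}$ with sign $0$ at each unit. Lemmas 3.2 and 3.4 give $c_{\Phi(F)}=[\mathcal B_F]$, where $\mathcal B_F$ is the product of these bases, signed according to $F$.

By Lemma 2.3(b),
$$\epsilon_F^\Phi=\sum_\beta w_\beta .$$
Here $\beta$ ranges over choices of one vector $b_A\in\mathcal B_A$ per variable, and $w_\beta\in\mathcal B_F$ has $b_A$ at the unstarred literal and $b_A^*$ at the starred one. The $w_\beta$ are distinct, and one of them is the vector of sign $0$. So the state $\epsilon_F^\Phi$ lies in $[\mathcal B_F]$ iff no $w_\beta$ is negative.

The sign of $w_\beta$ is $v(F)$, where $v(A)=\sigma(b_A)$. By the observation after Lemma 3.2, the valuations arising in this way are exactly the available ones. ∎

**Restatement of Proposition 4.6.** For balanced $F$, some switching of $P_F$ has a directed cycle iff some admissible valuation has $v(F)=-$.

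*Proof.* $\Longleftarrow$: Suppose $v$ is admissible and $v(F)=-$. Direct each axiom link with non-zero literals from its negative literal to its positive one, which admissibility allows. Switch a connective link down if its conclusion is positive, and up otherwise. If its conclusion is negative and one premise is positive, use $(\star)$ to make it lead from that premise to the other. Make the remaining choices arbitrarily.

Every non-zero vertex $X$ now has a non-empty path to a non-zero vertex.

- If $X$ is a negative literal, follow its axiom edge.
- If $X$ is a negative compound, its link is switched up, so $X$ reaches a negative premise.
- If $X$ is positive, it is not the root. It is therefore a premise of a link with non-zero conclusion. If that conclusion is positive, the link is switched down and $X$ reaches it. Otherwise $X$ reaches the other premise, which is negative.

The graph is finite and $F$ is non-zero, so there is a directed cycle.

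$\Longrightarrow$: Let $C$ be a directed cycle in a switching, with no repeated vertex. Each vertex $X$ is a conclusion of one link, said to be *above* it, and a premise of at most one link, said to be *below* it. Define
$$
d(X)=\begin{cases}
+&\text{if }C\text{ enters }X\text{ by an edge of the link above and leaves by one of the link below},\\
-&\text{if }C\text{ enters }X\text{ by an edge of the link below and leaves by one of the link above},\\
0&\text{otherwise.}
\end{cases}
$$
In particular, $d(F)=0$.

No single link contains a cycle, so $d$ is not identically zero. The edges of $C$ in a given link form vertex-disjoint paths, whose endpoints are exactly the vertices of that link with $d\ne0$. A link has at most three vertices, so it contains at most one such path.

Thus $d$ vanishes on units and on the literals of unused axiom links. On an axiom edge of $C$, it is $-$ at the tail and $+$ at the head. So $d$ agrees on the leaves with an admissible valuation $v$.

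For a link $X=Y\Box Z$, we claim that
$$d(Y)\,\Box\,d(Z)\le d(X).\tag{1}$$
There are three cases.

- If the link contains no path, all three signs are $0$.
- If the path joins $X$ to a premise, in either direction, that premise has sign $d(X)$ and the other has sign $0$.
- If the path joins the premises, it starts at sign $+$ and ends at sign $-$. The left side of (1) is then $-$, by $(\star)$.

By (1), monotonicity and induction on $X$, we get $v(X)\le d(X)$ for all $X$. Hence $v(F)\le0$.

Finally, the same cases show that a compound with $d\ne0$ has a premise with $d\ne0$. So $v$ is non-zero on some literal. The operations return $0$ only on $(0,0)$, so $v(F)\ne0$. Therefore $v(F)=-$. ∎

**Restatement of Theorem 4.7.** If $F$ is balanced and $\Phi$ FO-respects $F$, then $\Vdash^\Phi_{\mathcal C}F$ iff $P_F$ is a causal proof-net.

*Proof.* Every $\Phi(A)$ has more than one state, and has more than one effect exactly when $A$ is regular. So a valuation is available iff it is admissible. Combine Propositions 4.5 and 4.6. ∎

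## D Proofs from Section 5

**Restatement of Corollary 5.1.** For balanced $F$ and any $\Phi$, we have $\Vdash^\Phi_{\mathcal C}F$ iff $P_{F^\Phi}$ is a causal proof-net.

*Proof.* The available valuations of $F$ and the admissible valuations of $F^\Phi$ induce the same assignments of signs to the leaves. Combine Propositions 4.5 and 4.6. ∎

**Restatement of Proposition 5.2.** $\mathbf{Or}_G=\mathbf{Si}_G=\mathbf{RSi}_G=\mathbf{Lo}_G=\mathbf{Lo2}_G$.

*Proof.* Fix signed bases for the $\Gamma(p)$. A product basis vector $w$ gives each vertex a sign. Call a non-zero vertex *final* if all its proper descendants have sign $0$. Call $w$ *good* if all its final vertices are positive. Equivalently, every non-zero vertex has a path, possibly empty, to a positive one.

Let $\mathcal B_G$ be the product basis, with sign $0$ on the product $u$ of the vectors of sign $0$, sign $+$ on the other good vectors, and sign $-$ on the rest. We show that all five state sets equal $[\mathcal B_G]$.

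*The intersections.* By Lemma 3.4, and induction on $|W|$ for $\mathbf{RSi}$, each term is described by a signing of this same basis. It suffices to show that $w\ne u$ is positive in every term iff it is good.

For a topological sort, $w$ has the sign of its last non-zero vertex. The vertices that can occupy this position are exactly the final ones, which settles $\mathbf{Or}$.

For the other two types, first suppose $w$ is good. If $W\setminus U$ has a non-zero vertex, it has a positive one. Otherwise $w$ restricts to a good vector on $G[U]$ with a positive vertex. In both cases $w$ is positive in the term for $U$. If $w$ is not good, let $W\setminus U$ consist of a negative final vertex and its descendants. Then $w$ is negative in that term.

*The graph states.* Expand the state at each vertex in its signed product basis, where only non-negative vectors occur. A choice of one such vector per vertex contracts to zero unless the two ends of every edge carry dual vectors. In that case it contracts to the product $w$ of its $\Gamma$-factors.

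Since the edge objects are first-order, each edge then has either sign $0$ at both ends, or sign $+$ at its tail and $-$ at its head. Call edges of the second kind *live*. A non-negative $⅋$-product with a negative factor also has a positive factor. So a vertex that is negative, or is the head of a live edge, is itself positive or is the tail of a live edge. By acyclicity, following live edges from such a vertex ends at a positive vertex.

Thus $w$ is good. Moreover, $w=u$ occurs only for the choice with all signs $0$, whose coefficient is $1$. Every graph state therefore lies in $[\mathcal B_G]$.

Conversely, let $w$ be good, and let $D$ be the set of vertices with a path, possibly empty, to a positive vertex. Put $\mathbf 2$ on every edge. Its basis has a positive vector, since the two injections are distinct states. Use this vector and its dual to make exactly the edges with head in $D$ live.

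Each vertex of $D$ is positive or is the tail of a live edge. Each vertex outside $D$ has sign $0$ and meets no live edge. So the basis vector chosen at each vertex is non-negative, and by Lemma 3.2(a) it is a linear combination of causal states. These vectors contract to $w$, so $w$ is a linear combination of graph states with $\mathbf 2$ on every edge.

Lemma 3.2(b) now gives $c_{\mathbf{Lo}_G}=c_{\mathbf{Lo2}_G}=[\mathcal B_G]$. ∎
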